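# Saturation of multi-pair creation in counterpropagating laser fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counterpropagating laser waves can create many electron–positron pairs from the vacuum, and rate formulas predict a yield proportional to the space-time volume of their overlap. We prove, within the external-field approximation, that this proportionality fails for long interactions at every intensity, frequency, and polarization. In a standing wave, the mean pair number is bounded uniformly in the interaction time. This holds in each momentum subspace and for the density integrated over all momenta. The multi-pair probabilities are almost periodic in time and obey a time-independent factorial bound. For two colliding pulses with plateau lengths $T_1$ and $T_2$, the yield per unit area is at most $C(1+T_1+T_2)$ rather than proportional to $T_1T_2$, and the linear order is attained. The bounds involve no expansion in the field and no truncation of the Hilbert space.

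## 1. Introduction

A strong electromagnetic field can make the vacuum decay into electrons and positrons [1,2]; see Ref. [3] for a review. A single plane wave cannot do so, which makes two counterpropagating waves the basic model of pair creation by light. Its yield is usually estimated from a rate: the Breit–Wheeler rate or its nonlinear extension if one wave is weak [4,5], and the locally constant field rate if both are strong and slow [6]. Either way, the yield is proportional to the space-time volume of the overlap.

Rates disregard the occupation of the final states. In a homogeneous periodic electric field, each momentum is a few-level system whose population oscillates [7]. Such Rabi oscillations have also been found numerically in counterpropagating waves [8], and local rates are known to miss them [9]. Wöllert, Bauke, and Keitel [10] computed the multi-pair state in a standing wave of elliptical polarization. In one truncated momentum subspace and for selected parameters, they found that few single-pair states matter and that higher multi-pair sectors gain weight as the interaction continues. Later work has treated multi-pair creation by supercritical potentials [11] and homogeneous fields [12]. An exact solution is known for scalar particles when one wave is a delta pulse [13].

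To our knowledge, the long-time limit has remained open. In a space-dependent field each subspace contains infinitely many coupled modes. Particles could therefore be driven to ever higher momenta and vacate the states in which new pairs are born.

We show that this does not sustain pair creation. For the configuration of Ref. [10], we bound the pair number for all times, all momenta, and all laser parameters, see Eqs. (22) and (23). For finite pulses, we show that the yield is governed by the perimeter of the overlap region instead of its area, see Eqs. (24) and (25).

The derivation uses the Fourier-lattice form of Floquet theory [14] and an exclusion of double resonances borrowed from localization theory [15]. The frequency filter introduced below is related to the time smearing [16] and the almost conserved projectors [17] used to construct Hadamard states.

## 2. Theoretical foundations

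We treat the electromagnetic field as a classical background and set $\hbar=c=\omega=1$. A laser cycle then lasts $2\pi$, and $m>0$ is the electron mass in units of the photon energy. For a transverse potential $\mathbf a(t,z)=q\mathbf A$, the transverse momentum $\mathbf p$ is conserved and

$$H=\alpha_zp_z+M,\qquad M=\beta m+\boldsymbol\alpha\cdot(\mathbf p-\mathbf a),\qquad M^2=\mu^2=m^2+|\mathbf p-\mathbf a|^2. \tag{1}$$

We write $H=H_0+V$ with $V=-\boldsymbol\alpha\cdot\mathbf a$, and set $E=|H_0|$, $r=|\mathbf p|$, and $\varrho=1+r$. Positive constants $C,c$ may depend on $m$, the laser amplitudes, and the ramps, but not on momenta or plateau lengths. In particular, $c\varrho\le\mu\le C\varrho$. The exponent $\nu$ may be taken arbitrarily large.

Let $u=t-z$ and $v=t+z$, and let $\varphi_R,\varphi_L$ be the components with $\alpha_z=+1,-1$. The Dirac equation reads

$$2i\partial_v\varphi_R=M\varphi_L,\qquad 2i\partial_u\varphi_L=M\varphi_R. \tag{2}$$

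Its conserved flux is $|\varphi_R|^2du$ on lines of constant $v$ and $|\varphi_L|^2dv$ on lines of constant $u$.

A vacuum is specified by an operator $\Sigma=P_+-P_-$ on the Hilbert space of solutions, where $P_-$ projects onto the Dirac sea. In the in-out formalism [18], electrons and positrons are created in equal number, with mean

$$\bar N=\operatorname{tr}n=\tfrac18\|\Sigma^{\rm out}-\Sigma^{\rm in}\|_2^2,\qquad n=P_+^{\rm out}P_-^{\rm in}P_+^{\rm out}. \tag{3}$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The probabilities $c_N$ of $N$ pairs satisfy

$$\sum_Nc_Nx^N=\det[1+(x-1)n],\qquad \sum_{N'\ge N}c_{N'}\le\frac{\bar N^N}{N!}. \tag{4}$$

The first relation is standard [18,19]. The second follows because the $N$th factorial moment is at most $(\operatorname{tr}n)^N$.

To compare vacua locally, we use the filter

$$(F\varphi)(t,z)=\frac i\pi\,{\rm PV}\!\int\eta(s)\,\varphi(t+s,z)\,\frac{ds}s. \tag{5}$$

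The function $\eta$ is smooth, even, supported in $(-1,1)$, and equal to one near zero. The filter multiplies $e^{-ip_0t}$ by $F(p_0)=\operatorname{sgn}p_0+O((1+|p_0|)^{-\nu})$. It is bounded on each time slice, since the propagator equals $e^{-isH(t)}+O(s^2)$.

We call $X_\Sigma\varphi=F\varphi-\Sigma\varphi$ the *defect* of $\Sigma$. For any such map from solutions to functions, $|X|^2(t,z)$ denotes the sum of $|X\varphi(t,z)|^2$ over an orthonormal basis.

A filtered solution obeys the Dirac equation with a source,

$$(i\partial_t-H)F\varphi=I[g]\varphi\equiv\int g\,\varphi(t+s,z)\,ds,\qquad g=\frac{i\eta(s)}{\pi s}\,[V(t+s,z)-V(t,z)]. \tag{6}$$

This source is small at high energy. Every solution satisfies $-\partial_t^2\varphi=(E^2+Y)\varphi$ with $Y=|\mathbf a|^2-2\mathbf p\cdot\mathbf a+i(\partial_t-\alpha_z\partial_z)V$. Integration by parts gives, for any smooth $g$ of compact support in $s$,

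$$E^2I[g]=I[\partial_z^2g-\partial_s^2g-gY]-2ip_zI[\partial_zg]. \tag{7}$$

The right-hand side is at most linear in $r$ and $p_z$. Each use of Eq. (7) therefore gains a factor $E^{-1}$, and induction yields

$$\|E^\nu I[g]\|\le C_\nu. \tag{8}$$

For $\nu=2$ it suffices that $\partial_s^2g$ is a finite measure, which covers $\sin^2$ ramps. For smooth fields on the infinite $z$ axis, Eq. (8) and the Cauchy–Schwarz inequality give $|I[g]|^2\le C_\nu\int E^{-2\nu}dp_z$. Thus $|I[g]|$ decays faster than any power of $\varrho$, and the same holds for its derivatives in $t$ and $z$.

Consider now a time slab, or a rectangle in the $(u,v)$ plane. The Dirac equation maps data on its incoming boundary unitarily to data on its outgoing boundary. Call this map $S$ and define

$$\mathcal E\varphi=(F\varphi)|_{\rm out}-S\,(F\varphi)|_{\rm in}. \tag{9}$$

Because $\Sigma\varphi$ is a solution, $F$ may be replaced by $X_\Sigma$ in Eq. (9) for *any* vacuum. Hence

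$$\|\mathcal E\|_2\le\|X_\Sigma\|_{2,\rm in}+\|X_\Sigma\|_{2,\rm out},\qquad \|X_\Sigma\|_{2,\rm out}\le\|X_\Sigma\|_{2,\rm in}+\|\mathcal E\|_2. \tag{10}$$

The operator $\mathcal E$ is the response to the source (6), so $\|\mathcal E\|_2$ is subadditive when the region is subdivided. It depends only on the field in the region enlarged by one unit on each side. For a rectangle, this is because $\mathcal E\varphi$ is determined by the data on the spacelike diagonal of the enlarged rectangle, and these data are arbitrary.

We will bound $\mathcal E$ by the first inequality in Eq. (10), using a vacuum adapted to the periodic field. The second inequality then transfers the bound to $\Sigma^{\rm in}$.

## 3. Elliptically polarized light beams

In this section the field is strictly periodic,

$$\mathbf a=\mathbf a_+(u)+\mathbf a_-(v),\qquad \mathbf a_\pm(x)=\operatorname{Re}(\mathbf c_\pm e^{-ix}), \tag{11}$$

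with arbitrary complex transverse vectors $\mathbf c_\pm$. The quasimomentum $\kappa\in[-\frac12,\frac12)$ along $z$ is conserved, and $(\mathbf p,\kappa)$ labels the momentum subspaces of Ref. [10]. In a subspace, norms are averages over one wavelength.

**Floquet modes.** The translation $v\to v+2\pi$ acts on each subspace as a unitary operator $W$. Without $M$, it equals $1$ on $\varphi_R$ and $e^{2\pi i\kappa}$ on $\varphi_L$. The term $M$ reverses $\alpha_z$ and changes $p_z$ by at most one. In the interaction picture its matrix elements oscillate with frequency about $2|p_z|$, so its time integral is compact. One integration by parts in Duhamel's formula shows that $M$ changes $W$ by a compact operator.

Thus $W$ has countable spectrum and an orthonormal eigenbasis

$$\varphi_j=\sum_{n_u,n_v\in\mathbb Z}\hat\varphi_j\,e^{-i(k_uu+k_vv)},\qquad k_u=\theta_u+n_u,\quad k_v=\theta_v+n_v,$$

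with $|\theta_u|,|\theta_v|\le\frac12$ and $\theta_u-\theta_v\equiv\kappa\pmod 1$. A lattice site has frequency $p_0=k_u+k_v$ and momentum $p_z=k_u-k_v$, and $V$ couples nearest neighbors. The Dirac equation becomes $K\hat\varphi=0$ with $K=p_0-H$, that is,

$$2k_v\hat\varphi_R=M\hat\varphi_L,\qquad 2k_u\hat\varphi_L=M\hat\varphi_R. \tag{12}$$

Let $\|\varphi\|_Q$ be the norm of $\hat\varphi$ on a set $Q$ of sites, and let $\square(\Lambda)=\{|k_u|,|k_v|\le\Lambda\}$. By completeness, the weights of all modes at a given $p_z$ add up to four. Therefore

$$\sum_j\|\varphi_j\|^2_{\square(\Lambda)}\le C\Lambda\qquad(\Lambda\ge1). \tag{13}$$

Let $w_j^\pm$ be the weights of $\varphi_j$ on $p_0\ge0$ and $p_0<0$. The central estimate is that the modes have an almost definite sign of frequency:

$$D(\mathbf p,\kappa)\equiv\sum_j\min(w_j^+,w_j^-)<\infty\ \text{ for every }(\mathbf p,\kappa),\qquad \int D\,d^2p\,d\kappa<\infty. \tag{14}$$

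We prove it in four steps.

**Forbidden regions.** Let $\Lambda\ge C_1\varrho^2$ with $C_1$ large, and let $s=\pm1$. We call the strip $\Lambda\le sk_u\le2\Lambda$ *forbidden* unless

$$m^2/32\le s\theta_v\Lambda\le C_1\varrho^2, \tag{15}$$

and likewise with $u$ and $v$ exchanged. The corner $|k_u|,|k_v|\ge\Lambda/2$ is always called forbidden. For every forbidden set $Q$,

$$\|\varphi\|_Q\le C_\nu\Lambda^{-\nu},\qquad \|\varphi\|_{Q\cap\square(2\Lambda)}\le C_\nu\Lambda^{-\nu}\|\varphi\|_{\square(4\Lambda)}. \tag{16}$$

In the corner, this follows by iterating Eq. (12), since each step gains $C\varrho/\Lambda\le C\Lambda^{-1/2}$.

For a strip we may take $s=1$, by reversing the signs of $k_u$, $k_v$, and $\hat\varphi_L$. Let $h(k_u)$ equal $1/k_u$ on $[\Lambda/2,4\Lambda]$ and take values in $[1/(4\Lambda),2/\Lambda]$ everywhere. Inside this wider strip, $\mathcal L=4k_v-MhM$ annihilates $\hat\varphi_R$. Moreover,

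$$b_1\equiv m^2/(4\Lambda)\le MhM\le b_2\equiv C\varrho^2/\Lambda\le1 .$$

If the strip is forbidden, there are two cases.

- If $4\theta_v\le b_1/2$, the spectrum of $4k_v$ avoids $(b_1/2,2)$, so that of $\mathcal L$ avoids $(-b_1/2,1)$.
- If $4\theta_v\ge2b_2$, the spectrum of $4k_v$ avoids $(-2b_2,2b_2)$, so that of $\mathcal L$ avoids $(-b_2,b_2)$.

In both cases $\|\mathcal L^{-1}\|\le C\Lambda$. A cutoff $\zeta$ inside the wider strip with gradient at most $C_\nu/\Lambda$ satisfies $\mathcal L\zeta\hat\varphi_R=[\mathcal L,\zeta]\hat\varphi_R$ and $\|[\mathcal L,\zeta]\|\le C_\nu\varrho/\Lambda^2$. Hence $\|\zeta\hat\varphi_R\|$ is at most $C_\nu\Lambda^{-1/2}$ times the norm of $\hat\varphi_R$ within two sites of the support of $\zeta$.

Using $2\nu$ nested cutoffs, with or without a cutoff in $k_v$, gives both bounds in Eq. (16) for $\hat\varphi_R$. The second of Eqs. (12) gives them for $\hat\varphi_L$.

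**A fixed subspace.** Cover the exterior of $\square(\Lambda_1)$ by strips and corners at the scales $\Lambda=2^l\Lambda_1$, each intersected with $\square(2\Lambda)$. By Eqs. (13) and (16), the box and all forbidden pieces carry a finite weight after summation over $j$.

On any remaining site, Eq. (15) shows that $p_0$ has the sign of $\theta_v$ with $|\theta_v|\le C_1\varrho^2/\Lambda_1$, or the sign of $\theta_u$ with the same bound. For large $\Lambda_1$, both signs can occur in one mode only if $0<|\kappa|\le2C_1\varrho^2/\Lambda_1$. We choose $\Lambda_1$ so large that this is false, which is possible also for $\kappa=0$. This proves the first part of Eq. (14).

**Double resonances.** Label the sites so that $\theta_u=\theta_v+\kappa$, and let $K_B$ be the restriction of $K$ to a finite set $B$ of labels. At fixed $\kappa$ it depends on $\theta_v$ only through the term $2\theta_v$. It is therefore singular on $4|B|$ branches $\theta_v=y$, which can be chosen analytic in $\kappa$ or in $r$. In terms of a unit null vector $\psi$, the Hellmann–Feynman theorem gives

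$$\frac{dy}{d\kappa}=-\|\psi_L\|^2,\qquad \frac{dy}{dr}=\tfrac12\langle\psi,\Gamma\psi\rangle,\qquad \Gamma=\boldsymbol\alpha\cdot\mathbf p/r. \tag{17}$$

Suppose the norm of a mode on the sites adjacent to $B$ is at most $\delta\|\varphi\|_B$. Its restriction to $B$ is then an approximate null vector, and $\theta_v$ lies within $C\delta$ of a branch.

Now let this happen for two sets $B_1$ and $B_2$ at once. Assume that within $|y|\le1$ the branches are monotone in one parameter, and that the slopes of the two families are separated by at least $\gamma$. Any two branches then share this window on a single interval, where their difference is strictly monotone. The parameter is thus confined to a set of measure at most

$$C\,|B_1|\,|B_2|\,\delta/\gamma. \tag{18}$$

**Integration over momenta.** Let $R$ be the power of two with $R\le\varrho<2R$, and set $\Lambda_0=C_0R^9$ with $C_0$ a large power of two. Define the *radius* of a mode as the least power of two $\Lambda\ge\Lambda_0$ for which its norm outside $\square(\Lambda)$ is at most $\Lambda^{-12}$. The radius is finite, because all sufficiently distant strips are forbidden. By Eq. (13), at most $C\Lambda$ modes have radius $\Lambda$.

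Consider first a radius $\Lambda>\Lambda_0$. By minimality, one of the four strips between $\Lambda/2$ and $\Lambda$ carries a norm of at least $\Lambda^{-12}$. By symmetry we may assume it is $\Lambda/2<sk_u\le\Lambda$. This strip cannot be forbidden, so $c\le s\theta_v\Lambda\le C\varrho^2$.

Consequently, the $k_u$ strips of sign $s$ are forbidden at scales between $\Lambda^{1/2}/2$ and $2\Lambda^{3/4}$, and above $\Lambda^2/2$. Those of sign $-s$ are forbidden at all these scales and in between. Put

$$B_1=\{\Lambda^{3/4}\le sn_u\le\Lambda^2,\ |n_v|\le\Lambda^{1/2}\},\qquad B_2=\{|n_u|\le\Lambda^{1/2},\ |n_v|\le2\Lambda\}. \tag{19}$$

Equation (16) and the definition of the radius give:

- $\|\varphi\|_{B_1}\ge\Lambda^{-12}/2$, while the norm on the sites adjacent to $B_1$ is $O(\Lambda^{-\nu})$;
- the norm outside $B_1\cup B_2$, including the sites adjacent to $B_2$, is $O(\Lambda^{-12})$.

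On $B_1$ the frequency has the sign $s$. If $\|\varphi\|_{B_2}\le\Lambda^{-2}$, it follows that $\min(w^+,w^-)\le C\Lambda^{-4}$. Otherwise the mode is a double resonance with $\delta=C\Lambda^{-10}$.

To obtain the slopes, note that a null vector obeys $2k_u\psi_L=M_B\psi_R$. The restricted matrix $M_B$ satisfies $m\|\psi_R\|\le\|M_B\psi_R\|\le C\varrho\|\psi_R\|$, where the lower bound follows from $\{\beta,M_B\}=2m$. Hence $\|\psi_L\|^2\le C\varrho^2\Lambda^{-3/2}$ for $B_1$ and $\|\psi_L\|^2\ge c/\Lambda$ for $B_2$. Thus $\gamma\ge c/\Lambda$.

Since $|B_1||B_2|\le C\Lambda^4$, Eq. (18) confines $\kappa$ to a set of measure $C\Lambda^{-5}$. Modes of radius $\Lambda$ therefore contribute at most $C\Lambda^{-3}$ to $\int D\,d\kappa$. All radii above $\Lambda_0$ together contribute at most $C\Lambda_0^{-3}$.

The modes of radius $\Lambda_0$ contribute at most $C\Lambda_0$, which suffices for bounded $R$. For large $R$, iterate $\hat\varphi=(p_0-H_0)^{-1}V\hat\varphi$ on $|p_0|\le r/2$. Each step gains $C/R$, so the norm on $|p_0|\le R/3$ is $O(R^{-\nu})$. We now use the sets

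$$B_\pm=\{|n_u|,|n_v|\le2\Lambda_0,\ \pm(n_u+n_v)\ge R/4\}.$$

As before, either $\min(w^+,w^-)\le C\Lambda_0^{-4}$ or the mode is a double resonance with $\delta=C\Lambda_0^{-10}$. For a null vector on $B_+$, the expectation value of $\{\Gamma/p_0,K\}$ vanishes, which gives

$$\langle\Gamma\rangle=r\langle p_0^{-1}\rangle+\tfrac12\langle\{\Gamma/p_0,V\}\rangle\ge(r-C)\langle p_0^{-1}\rangle\ge c/\Lambda_0. \tag{20}$$

The first inequality holds because $V$ changes $p_0$ only by one. On $B_-$ the sign is reversed.

At fixed $\kappa$ and fixed direction of $\mathbf p$, Eq. (18) thus confines $r$ to a set of measure $C\Lambda_0^{-5}$. Altogether, the ring $R\le\varrho<2R$ contributes at most $CR^2\Lambda_0^{-3}=O(R^{-25})$ to the integral in Eq. (14). Summation over $R$ completes the proof.

**The Floquet vacuum.** Let $\sigma_j=\pm1$ be the frequency sign of larger weight in $\varphi_j$, and set $J=\sum_j\sigma_j|\varphi_j\rangle\langle\varphi_j|$. Within a degenerate level we choose modes that diagonalize the form $\operatorname{sgn}p_0$, which makes $J$ independent of the basis and measurable. This vacuum is invariant under the periods of the field.

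The space-time mean of $|X_J|^2$ in a subspace is

$$\sum_j\|(F(p_0)-\sigma_j)\hat\varphi_j\|^2\le CN_*,\qquad N_*(\mathbf p,\kappa)\equiv D+\|E^{-2}\|_2^2. \tag{21}$$

To see this, split $F-\sigma_j$ into $\operatorname{sgn}p_0-\sigma_j$, which contributes $4D$, and $F-\operatorname{sgn}p_0$. Apply $\hat\varphi=H_0^{-1}(p_0-V)\hat\varphi$ twice. This bounds the norm of $(1+|p_0|)^{-2}\hat\varphi$ at $p_z=q$ by $CE(q)^{-2}\|\varphi\|_{|p_z-q|\le2}$, and completeness gives the second term of $N_*$.

Since $\int E^{-4}d^3p<\infty$, the function $N_*$ is finite everywhere and integrable.

## 4. Multi-pair dynamics in a standing wave

As in Ref. [10], we multiply the potential (11) by a window in time, with $\sin^2$ ramps of fixed length $\Delta T$ and a plateau of length $T$. In every momentum subspace and for all $T\ge0$,

$$\bar N(\mathbf p,\kappa;T)\le CN_*(\mathbf p,\kappa),\qquad \sum_{N'\ge N}c_{N'}(T)\le\frac{(CN_*)^N}{N!}. \tag{22}$$

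The total number of pairs per unit volume therefore saturates:

$$\sup_T\int\bar N\,\frac{d^2p\,d\kappa}{(2\pi)^3}<\infty. \tag{23}$$

For the proof, take the slab that begins one time unit before the turn-on and ends one unit after the turn-off. Cut it at two times $t_1,t_2$ on the plateau, each between $1$ and $1+2\pi$ away from the nearer end. By Eq. (21), these times can be chosen so that $\|X_J\|_2^2\le CN_*$ at both. If the plateau is too short, no cut is needed.

The middle slab sees only the periodic field, so Eq. (10) with $\Sigma=J$ gives $\|\mathcal E\|_2^2\le CN_*$ there. The outer slabs have bounded length, so Duhamel's formula and Eq. (8) give $\|\mathcal E\|_2\le C\|E^{-2}\|_2$ for them.

Initially, the defect of $\Sigma^{\rm in}$ is $F(H_0)-\operatorname{sgn}H_0$, whose norm is at most $C\|E^{-2}\|_2$. By Eq. (10), its final norm is at most $CN_*^{1/2}$. The final defect of $\Sigma^{\rm out}$ is again $F(H_0)-\operatorname{sgn}H_0$. The difference of the two defects is $\Sigma^{\rm out}-\Sigma^{\rm in}$, so Eqs. (3) and (4) yield Eq. (22).

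The same argument shows that $P_-^{\rm in}=(1-J)/2+Z_0$ at time $t_1$, with $\|Z_0\|_2<\infty$. Lengthening the plateau by $l$ cycles replaces $Z_0$ by $U^lZ_0U^{-l}$, where the one-cycle propagator $U$ is diagonal in the Floquet modes. This sequence is a uniform Hilbert–Schmidt limit of finite sums of exponentials in $l$.

Hence $n$ is almost periodic in $l$ in trace norm. By Eq. (4), so is every $c_N$. This is the general form of the Rabi oscillations in Ref. [10]: every multi-pair distribution that occurs once returns arbitrarily closely, infinitely often. The shift of weight to higher sectors seen there cannot continue indefinitely.

By dominated convergence, the density also has a finite mean over $l$. This mean is positive unless the density vanishes for every $l$, since a nonnegative almost periodic sequence of mean zero vanishes identically.

## 5. Pair yield of colliding pulses

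A window in time does not solve the vacuum Maxwell equations. We therefore also consider $\mathbf a=w_1(u)\mathbf a_+(u)+w_2(v)\mathbf a_-(v)$, which does. The envelopes have fixed smooth ramps of length $\Delta T$, plateaus of lengths $T_i$, and supports $[0,L_i]$ with $L_i=T_i+2\Delta T$. Unequal carrier frequencies reduce to this case by a boost along $z$.

The yield per unit area, $\mathcal N=\int\bar N\,d^2p/(2\pi)^2$, obeys

$$\mathcal N(T_1,T_2)\le C\,(1+T_1+T_2). \tag{24}$$

The linear order cannot be improved. Fix $\mathbf c_+\ne0$ and scale a fixed $\mathbf c_-\neq0$ by a real factor $\varepsilon$. For all $\varepsilon$ outside a discrete set, all sufficiently large $T_1$, and all $T_2\ge0$,

$$\mathcal N(T_1,T_2)+\mathcal N(T_1,T_2+2\pi)\ge c\,T_1. \tag{25}$$

**In and out vacua.** Let $M_0$, $M_1(u)$, and $M_2(v)$ be the matrix $M$ with no pulse, the first pulse, and the second pulse, and let $\mu_i^2=M_i^2$. Wherever $u\le0$ or $v\le0$, the solutions have Volkov's form [20]

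$$\varphi_R=M_1M_0^{-1}\varphi_R^{\rm in}(\tilde u,\tilde v),\qquad \varphi_L=M_2M_0^{-1}\varphi_L^{\rm in}(\tilde u,\tilde v),\qquad \tilde u=\int_0^u\frac{\mu_1^2}{\mu_0^2},\quad \tilde v=\int_0^v\frac{\mu_2^2}{\mu_0^2}, \tag{26}$$

with a free solution $\varphi^{\rm in}$. This map preserves the flux and is unitary, and $\Sigma^{\rm in}$ acts as $\operatorname{sgn}H_0$ on $\varphi^{\rm in}$. The out vacuum is defined in the same way where $u\ge L_1$ or $v\ge L_2$.

For $v\le0$, the operator $\Sigma^{\rm in}$ equals $\operatorname{sgn}k$ on the modes

$$\varphi_k=\Big(1+\frac{M_1}{2k}\Big)\chi\,e^{-ikv-iG(u)/(4k)},\qquad G(u)=\int_0^u\mu_1^2, \tag{27}$$

where $\alpha_z\chi=-\chi$. These modes are complete with measure $dk/2\pi$.

Their instantaneous frequency has the sign of $k$ and a size comparable to $e_k=|k|+\varrho^2/|k|$, and its derivatives are $O(e_k)$. Use the phase divided by $e_k$ as the integration variable in Eq. (5). This gives $|(F-\operatorname{sgn}k)\varphi_k|\le C_\nu e_k^{-\nu}(1+\varrho/|k|)$ for $v\le-1$. After integration over $k$, we find

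$$|X_{\Sigma^{\rm in}}|^2\le C_\nu\varrho^{-\nu} \tag{28}$$

on the incoming sides of the rectangle $\mathcal R=[-1,L_1+1]\times[-1,L_2+1]$. Likewise, $X_{\Sigma^{\rm out}}$ obeys this bound on the outgoing sides.

**Upper bound.** Divide $\mathcal R$ into a central rectangle and four strips of bounded width, with the central rectangle at least one unit inside both plateaus. If a plateau is too short, $\mathcal R$ is itself such a strip.

In the periodic field, $|X_J|^2$ is periodic in $u$ and $v$, with mean at most $C\int N_*d\kappa$. By shifting each side of the central rectangle by less than a cycle, we can make the mean along that side obey the same bound. Equation (10) then gives $\|\mathcal E\|_2^2\le C(L_1+L_2)\int N_*d\kappa$ for the center.

Next take a strip that is narrow in $v$, and let $f_R,f_L$ be the components of the source (6). Replacing $(F\varphi)_R$ by $(F\varphi)_R+M^{-1}f_L$ removes the source from the second of Eqs. (2). It leaves $f'=f_R+2i\partial_v(M^{-1}f_L)$ in the first.

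By flux conservation, the response to $f'$ has norm at most $\frac12\int dv\,\|f'\|_{L^2(du)}$. The substitution adds only the values of $M^{-1}f_L$ on the two long sides. The pointwise bounds after Eq. (8) thus give $\|\mathcal E\|_2^2\le C_\nu\varrho^{-\nu}L_1$. Strips that are narrow in $u$ are treated symmetrically.

Adding the five pieces and using Eqs. (10) and (28), we obtain on the outgoing sides of $\mathcal R$

$$\|\Sigma^{\rm out}-\Sigma^{\rm in}\|^2_{2,\rm out}\le C(L_1+L_2)\Big(\varrho^{-4}+\int N_*\,d\kappa\Big). \tag{29}$$

Complete these sides to a Cauchy curve by two half-lines of constant $t$, starting at the left and right corners of $\mathcal R$. The operator $\Sigma^{\rm out}-\Sigma^{\rm in}$ is self-adjoint, so Eq. (29) controls all its blocks except those involving only the half-lines.

On each half-line, $\varphi$ is a translate of both $\varphi^{\rm in}$ and $\varphi^{\rm out}$. The two vacua therefore have the same diagonal block there.

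For either vacuum, the block joining the two half-lines is that of the free vacuum between two wedges at an invariant distance of at least $2$. After a boost, these wedges are represented by half-lines on one time slice. The free kernel is $H_0K_0(\mu_0|z|)/\pi$, with $K_0$ the modified Bessel function, so this block is exponentially small in $\varrho$. Integration over $\mathbf p$ proves Eq. (24).

**Lower bound.** Let the second pulse start either at $v=0$ or one cycle earlier, keeping its end fixed. Label these fields $i=0,1$. They agree for $v\ge v_0=\Delta T$. Let $\iota_i$ restrict solutions to the segment of the line $v=v_0$ that lies on the plateau of the first pulse.

Data on this segment, extended by zero, propagate forward within $v\ge v_0$ and backward within $v\le v_0$. Hence $\iota_i\Sigma_i^{\rm out}\iota_i^\dagger$ is the same for both fields, and

$$Z=\iota_1\Sigma_1^{\rm in}\iota_1^\dagger-\iota_0\Sigma_0^{\rm in}\iota_0^\dagger$$

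is independent of $T_2$. By Eq. (3), $\|Z\|_2^2\le16(\bar N_0+\bar N_1)$.

To estimate $Z$, replace the first pulse by the infinite wave. The evolution $\mathcal U_i$ of $\varphi_R$ from $v=-2\pi$ to $v_0$ is generated by $\frac14M(i\partial_u)^{-1}M$. For each noninteger Bloch parameter $\theta_u$, this generator is bounded, smooth in $\theta_u$, and polynomial in $\varepsilon$. With $\Sigma_V=\operatorname{sgn}k$ on the modes (27), define

$$Z_\infty=\mathcal U_1\Sigma_V\mathcal U_1^\dagger-\mathcal U_0\Sigma_V\mathcal U_0^\dagger .$$

We first show that $Z_\infty\ne0$. Two modes with $k>0>k'$ share the same $\theta_u$ if $1/k-1/k'=8\pi l/G(2\pi)$ for an integer $l\ge1$. To first order in $\varepsilon$, their matrix element is a nonzero multiple of

$$\int_0^{2\pi}du\;e^{2\pi ilG(u)/G(2\pi)}\,\chi^\dagger\Big[\frac{M_1\,\boldsymbol\alpha\cdot\mathbf e}{k}+\frac{\boldsymbol\alpha\cdot\mathbf e\,M_1}{k'}\Big]\chi'. \tag{30}$$

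Here $\mathbf e$ is the Fourier transform, at $k-k'$, of the difference of the two potentials. This difference has compact support, so $\mathbf e$ has only isolated zeros.

The matrices $1$, $\alpha_x\alpha_y$, $\beta\alpha_x$, and $\beta\alpha_y$ are linearly independent on the spinors $\chi$. The coefficient of $\beta\boldsymbol\alpha\cdot\mathbf e$ in Eq. (30) is $m(1/k-1/k')$ times the $l$th Fourier coefficient of $\mu_1^{-2}$, regarded as a function of $G$. For $\mathbf p\neq0$ this function is not constant, so some such coefficient is nonzero. Along the corresponding curve of pairs $(k,k')$, we choose a point with $\mathbf e\ne0$ and noninteger $\theta_u$.

By analyticity, $Z_\infty\neq0$ for all $\varepsilon$ outside a discrete set. By strong continuity, this persists on an open set of $\theta_u$ and $\mathbf p$.

Now choose $h,h'$ with $\langle h,Z_\infty h'\rangle\ne0$ whose Bloch transforms are smooth and supported away from integer $\theta_u$. The solutions with these data on $v=v_0$ decay faster than any power of $|u|$ throughout $-2\pi\le v\le v_0$, in both components.

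Translate them by whole cycles to a position deep inside the segment. On the rectangle below the segment they also solve the equation for the finite pulse, and their data on its short sides tend to zero with the distance from its ends. On its lower side, the kernels of $\Sigma^{\rm in}$ and $\Sigma_V$ coincide by Eq. (26). Unitarity of $S$ then shows that the matrix element of $Z$ between the translates tends to $\langle h,Z_\infty h'\rangle$.

There are of order $T_1$ such translates, and they satisfy Bessel's inequality up to a constant. Hence $\liminf_{T_1\to\infty}\|Z\|_2^2/T_1>0$ on an open set of $\mathbf p$. Fatou's lemma gives Eq. (25).

## 6. Conclusions

Two counterpropagating laser waves admit an invariant vacuum whose defect is finite per unit volume. As a consequence, a standing wave has no asymptotic pair creation rate, however strong it is. Its multi-pair distribution oscillates almost periodically under a fixed factorial bound. This extends the observations of Ref. [10] to all times, momenta, and laser parameters, including the subspace $\mathbf p=0$, $\kappa=0$ studied there.

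For colliding pulses of equal length $T$, the yield per unit area grows at most like $T$, whereas any nonzero rate gives $T^2$. Fermi statistics enters through the positivity of the conserved flux, and the result can be read as Pauli blocking of the interior of the overlap region.

We have not evaluated the constants, so the bounds do not locate the onset of saturation. Rate formulas can remain accurate for very long times when the rate is small. The lower bound (25) applies to at least one of any two consecutive pulse lengths and excludes a discrete set of amplitudes. Finally, photon emission, back reaction, and escape from a finite focus lie outside the model. Each can vacate occupied states, and some such effect is needed for a steady rate to persist.
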